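\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gD}{\mathfrak D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Weak decay without spatial cutoff]{Spectral theory for the weak decay of the vector bosons $W^\pm$ without spatial cutoff}
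\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the translation invariant $V-A$ interaction of the bosons $W^\pm$ with charged leptons and massless neutrinos, with an ultraviolet cutoff. For small coupling we construct the Hamiltonian in infinite volume. Its vacuum is unique and its spectrum is $[0,\infty)$. Without any infrared regularization, the spectrum above the vacuum is purely absolutely continuous up to any prescribed energy, outside small neighbourhoods of the mass thresholds. If the form factors of the massive particles vanish at zero momentum in a suitable way, it is purely absolutely continuous at all positive energies.
\end{abstract}

\maketitle

\section{Introduction}

The vector bosons $W^\pm$ decay into a charged lepton and a neutrino, as in $W^-\to e^-+\bar\nu_e$. In the Standard Model \cite{We} these processes are generated by
\begin{equation}\label{eq:I}
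 I=\sum_{\ell=1}^3\int \d^3x\;\overline{\Psi_\ell}(x)\gamma^\alpha(1-\gamma_5)\Psi_{\nu_\ell}(x)W_\alpha(x)+\text{h.c.}
\end{equation}
The charged leptons have masses $m_1<m_2<m_3$, the bosons have mass $m_W>m_3$, and the neutrinos are massless. When \eqref{eq:I} is expanded in creation and annihilation operators, each kernel contains a $\delta$-distribution expressing conservation of momentum.

The spectral theory of this interaction was begun by Barbaroux and Guillot \cite{BG} and by Aschbacher, Barbaroux, Faupin and Guillot \cite{ABFG}. They replace the kernels by square integrable functions. This cuts off high momenta, and it also confines the interaction in space. Their guiding conjecture is that a model of weak decay has only absolutely continuous spectrum above its ground state. In \cite{ABFG} this is proved for small coupling, at energies up to $m_1-\delta$ above the ground state. Related models are treated in \cite{AGG,BFG1,BFG2}. Alvarez and Faupin \cite{AF} obtained asymptotic completeness for massive neutrinos, and for massless ones with a simplified interaction and small coupling. In all these papers the interaction is confined in space. Whether the main theorem of \cite{ABFG} survives when momentum is conserved is left open in \cite[Remark~3.3]{ABFG}.

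There are two obstacles. The interaction creates particles out of the bare vacuum everywhere in space, so that it is not an operator in Fock space, and the Fock space bounds used in Mourre theory grow with the volume. Moreover there is no mass gap, and interacting neutrinos need not have a sharp mass shell, so that one cannot start from one-particle states.

In this paper we remove the spatial cutoff from the full interaction \eqref{eq:I}. For small coupling we construct the infinite volume Hamiltonian and show that its vacuum is unique (Theorem~\ref{thm:vacuum}). We then prove absolute continuity, a limiting absorption principle and local decay on $(0,m_1-\delta]$, and up to any prescribed higher energy away from the mass thresholds (Theorem~\ref{thm:ac}). No infrared regularization is used for this. If the massive particles decouple at zero momentum, we obtain the conjecture in full: the spectrum is purely absolutely continuous on the orthogonal complement of the vacuum, under a single smallness condition on the coupling (Theorem~\ref{thm:all}).

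The Euclidean part of the proof uses the fermionic renormalization group of \cite{GK,Le,BeGa}. Our norms and the use of Taylor remainders follow the exposition of Giuliani, Mastropietro and Rychkov \cite{GMR}. The closest earlier constructions are due to Mastropietro \cite{Ma1,Ma2}, who controlled the Euclidean correlations of effective electroweak models with massless fermions in infinite volume. Such results do not determine the spectral type. The classical passage from Euclidean expansions to the continuous spectrum, as in \cite{SZ}, relies on a mass gap. We know of no earlier proof of absolute continuity for a cutoff translation invariant model with both vacuum polarization and massless particles.

The new step is the continuation to real energies. We first apply a complex dilation, as in \cite{AC,BC,BFS}. This is not enough, because no single direction in the complex time plane reaches a positive energy $E$. If time is rotated short of the physical direction, the factor $e^{Et}$ in the Laplace transform grows. If it is rotated further, the massive propagators grow. We therefore keep all time variables of the expansion, and rotate each gap between consecutive times in its own direction. The direction depends on whether the total mass crossing the gap is larger or smaller than $E$. This mass can be read off from each term, because every vertex of \eqref{eq:I} has exactly two massive legs, so that the massive fields can be integrated explicitly. The main work is to make the multiscale bounds for the neutrinos hold for all these complex times at once.

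Section~\ref{S:model} defines the model and Section~\ref{S:results} states the results. Sections~\ref{S:prop}--\ref{S:conv} develop the expansion. The infinite volume limit is taken in Section~\ref{S:limit}, and the spectral results are proved in Section~\ref{S:proof}. Two lemmata are placed in the Appendix.

\section{Definition of the model}\label{S:model}

We start on the torus $\T_L=(\R/L\Z)^3$. Leptons are antiperiodic, with momenta in $\frac{2\pi}L(\Z+\frac12)^3$. Bosons are periodic, with momenta in $\frac{2\pi}L\Z^3$. Let $\gF_L$ be the Fock space, with vacuum $\Omega_0$, of the charged leptons $b_{\ell,\pm}$, the neutrinos and antineutrinos $c_{\ell,\pm}$, and the bosons $a_\pm$. Operators of different fermionic species anticommute. The free Hamiltonian $H_0$ is the second quantization of the energies
\[
 \omega_\ell(p)=(p^2+m_\ell^2)^{1/2},\qquad |p|,\qquad \omega_W(p)=(p^2+m_W^2)^{1/2},
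\]
and $N_W$ is the number of bosons.

\begin{hypothesis}\label{hyp}
For some $\Lambda>0$ and $\mu\ge0$, the form factors of the neutrinos and of the massive particles are respectively
\[
 \chi_0(p)=e^{-p^2/\Lambda^2},\qquad \chi(p)=e^{-p^2/\Lambda^2-\mu^2/p^2}.
\]
\end{hypothesis}

This is assumed throughout. The case $\mu=0$ is a pure ultraviolet cutoff. If $\mu>0$, the boson modes with $p=0$ are decoupled and we omit them. The fields are
\begin{align*}
 \Psi_\ell(x)&=L^{-3/2}\sum_{p,s}\frac{\chi(p)}{\sqrt{2\omega_\ell(p)}}\big(u_\ell(p,s)b_{\ell,+}(p,s)e^{ipx}+v_\ell(p,s)b^*_{\ell,-}(p,s)e^{-ipx}\big),\\
 \nu_\ell(x)&=L^{-3/2}\sum_{p}\chi_0(p)\,u_0(p)\big(c_{\ell,+}(p)e^{ipx}+c^*_{\ell,-}(p)e^{-ipx}\big),\\
 W_\alpha(x)&=L^{-3/2}\sum_{p,s}\frac{\chi(p)}{\sqrt{2\omega_W(p)}}\big(\epsilon_\alpha(p,s)a_+(p,s)e^{ipx}+\overline{\epsilon_\alpha(p,s)}a_-^*(p,s)e^{-ipx}\big),
\end{align*}
and $\dot W_\alpha=i[H_0,W_\alpha]$. Here $u_\ell,v_\ell$ are the Dirac spinors, $\epsilon_\alpha$ are the three polarization vectors of a massive vector boson, and $u_0(p)\in\C^2$ is a unit vector with $\sigma\cdot p\,u_0=-|p|u_0$. In the chiral representation $\Psi_\ell=(e_\ell,e'_\ell)$, with $e_\ell$ left-handed. Put $\bar\sigma=(1,-\sigma_1,-\sigma_2,-\sigma_3)$. Up to a factor $2$, \eqref{eq:I} becomes
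\[
 H_I=\sum_{\ell=1}^3\int_{\T_L}\big(e_\ell^*(x)\bar\sigma^\alpha\nu_\ell(x)W_\alpha(x)+\text{h.c.}\big)\d x .
\]
The total Hamiltonian is $H_L=H_0+gH_I$. The lepton fields are bounded, so $H_I(N_W+1)^{-1/2}$ is bounded. Hence $H_L$ is self-adjoint on $\mathcal D(H_0)$ for all real $g$, with compact resolvent.

For components $\phi_a,\phi_b$ of the massive fields or their adjoints, the spin sums give
\begin{equation}\label{eq:two}
 (\Omega_0,\phi_a(x)e^{-tH_0}\phi_b(0)\Omega_0)=L^{-3}\sum_p\chi(p)^2Q_{ab}(p)\,e^{-t\omega(p)+ipx}.
\end{equation}
This vanishes unless both fields have the same mass. In that case $\omega$ is their energy, and $\omega Q_{ab}$ is a polynomial in $\omega$ and $p$.

The free correlation functions and $H_I$ are invariant under the group $\mathcal G$ generated by the following substitutions.
\begin{itemize}
\item[(a)] $\nu_\ell\mapsto i\nu_\ell$ and $\Psi_\ell\mapsto i\Psi_\ell$, for one value of $\ell$.
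\item[(b)] The rotations of the cube, acting on spinors through $SU(2)$.
\item[(c)] The transformation $CP$. With $J=i\sigma_2$ and $j=1,2,3$, it sends the fields $\nu_\ell,e_\ell,e'_\ell,W_0,W_j$ at $x$ to the fields $J\nu_\ell^*,Je_\ell^*,-Je_\ell'^*,-W_0^*,W_j^*$ at $-x$.
\end{itemize}
The invariance under (c) follows from $J^T\sigma_jJ=-\sigma_j^T$. In particular, the current $e_\ell^*\bar\sigma^\alpha\nu_\ell$ goes to minus its adjoint for $\alpha=0$, and to its adjoint otherwise.

\section{Existence of the vacuum, location of the spectrum, and absolutely continuous spectrum}\label{S:results}

Let $\mathcal B$ consist of the identity and the operators
\[
 \phi(\varphi_y)=\int_{\R^3}\varphi_y(x)\phi(x)\,\d x,\qquad \varphi_y(x)=e^{-(x-y)^2},\quad y\in\R^3,
\]
where $\phi$ is a component of $\nu_\ell,\Psi_\ell,W_\alpha,\dot W_\alpha$ or of an adjoint. Let $\Omega_L$ be a normalized ground state of $H_L$, with energy $E_L$. For $A_1,\dots,A_n\in\mathcal B$ and $t\in[0,\infty)^{n-1}$ set
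\begin{equation}\label{eq:SL}
 S_L(t)=\big(\Omega_L,A_1e^{-t_1(H_L-E_L)}A_2\cdots e^{-t_{n-1}(H_L-E_L)}A_n\Omega_L\big).
\end{equation}

\begin{theorem}\label{thm:vacuum}
There is $g_1>0$ such that the following holds for real $g$ with $|g|\le g_1$.
\begin{itemize}
\item[(i)] $E_L$ is a simple eigenvalue for every $L\ge1$, and all the limits $S(t)=\lim_{L\to\infty}S_L(t)$ exist.
\item[(ii)] There are a Hilbert space $\mathcal H$, a unit vector $\Omega$, a self-adjoint operator $H\ge0$, and densely defined operators representing $\mathcal B$, such that the vectors
\begin{equation}\label{eq:word}
 \Psi(t)=A_1e^{-t_1H}A_2\cdots e^{-t_{n-1}H}A_n\Omega
\end{equation}
are total and $S(t)=(\Omega,\Psi(t))$. Spatial translations act by a strongly continuous unitary group which fixes $\Omega$ and commutes with $H$.
\item[(iii)] $\operatorname{Ker}H=\C\Omega$ and $\spec(H)=[0,\infty)$.
\end{itemize}
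\end{theorem}

The set of mass thresholds is the discrete set
\[
 \cT=\{n_1m_1+n_2m_2+n_3m_3+n_4m_W:\ n_i=0,1,2,\dots\}\setminus\{0\}.
\]
Let $\gD$ be the span of the vectors $\int e^{-a\cdot t}\,\Psi(t)\,\d t$, with $\Psi$ as in \eqref{eq:word} and all $a_j>0$. We shall see that $\Psi(t)$ is bounded and continuous. By uniqueness of the Laplace transform, $\gD$ is then dense in $\mathcal H$.

\begin{theorem}\label{thm:ac}
Let $I\subset[0,\infty)$ be compact and disjoint from $\cT$; for instance, $I=[0,m_1-\delta]$. There is $g_I\in(0,g_1]$ such that, for $|g|\le g_I$:
\begin{itemize}
\item[(i)] The spectrum of $H$ in $I\setminus\{0\}$ is purely absolutely continuous.
\item[(ii)] For $\Phi,\Phi'\in\gD$, the function $(\Phi,(H-z)^{-1}\Phi')$ continues analytically from $\Im z>0$ to a neighbourhood of $I\setminus\{0\}$.
\item[(iii)] For $\Phi,\Phi'\in\gD$, $f\in C_0^\infty(\R)$ supported in $I\setminus\{0\}$, and every $N$,
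\[
 (\Phi,e^{-itH}f(H)\Phi')=\mathcal O(|t|^{-N}).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:all}
Suppose that $\mu>0$. There is $g_2\in(0,g_1]$ such that, for $|g|\le g_2$, the restriction of $H$ to $\Omega^\perp$ has purely absolutely continuous spectrum $[0,\infty)$. Moreover, (ii) and (iii) of Theorem~\ref{thm:ac} hold with $I\setminus\{0\}$ replaced by $(0,\infty)\setminus\cT$.
\end{theorem}

\begin{remark}
We keep all terms of \eqref{eq:I}, whereas \cite{ABFG} keeps those in which the two leptons are created or annihilated together. Their $CP$ symmetry is what keeps the neutrinos massless. No counterterms are added, and the neutrino form factor is never regularized in the infrared.
\end{remark}

\begin{remark}
For $\mu=0$ we do not treat the immediate neighbourhood of $\cT$. With a spatial cutoff, the threshold results of \cite{BFG1} and the unitary equivalence with $H_0$ in \cite{AF} also require kernels that vanish at zero momentum of massive particles, though only to finite order. Our results concern $H$ itself, and not its fibers at fixed total momentum. We make no claim about scattering theory or the removal of $\Lambda$.
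\end{remark}

\section{Propagators at complex times}\label{S:prop}

We use the Euclidean Feynman expansion of \eqref{eq:SL}; see Lemma~\ref{lem:box}. Let
\[
 \mathcal U=\{\lambda\in\C:\ \tfrac12<|\lambda|<2,\ -\tfrac\pi{32}<\arg\lambda<\tfrac\pi6\}.
\]
For real $\lambda\in\mathcal U$, replace each Euclidean field by $\lambda^{3/2}\phi(\lambda s,\lambda x)$. The expansion of $S_{\lambda L}(\lambda t)$ becomes an expansion on $\R\times\T_L$ with the following rules. The coupling constant is $g\lambda^{-1/2}$, and the test functions are $\lambda^{3/2}\varphi_y(\lambda x)$. By \eqref{eq:two}, a massive propagator is the (anti)periodization of $e^{-\lambda m|s|}\Delta(s,x)$, where for $s>0$
\begin{equation}\label{eq:Delta}
 \Delta(s,x)=\int\frac{\d^3p}{(2\pi)^3}\,\chi(p/\lambda)^2Q(p/\lambda)\,e^{-s\tilde\omega(p)+ipx},\qquad
 \tilde\omega(p)=\sqrt{p^2+\lambda^2m^2}-\lambda m .
\end{equation}
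The neutrino propagator $\langle\nu\bar\nu\rangle$ has the symbol
\[
 \chi_0(p/\lambda)^2D_0(k)^{-1},\qquad D_0(k)=-ik_0-\sigma\cdot p,\qquad k=(k_0,p),
\]
with Fourier factor $e^{-ik_0s+ipx}$. Values at $s<0$ follow by exchanging the two fields. Fields at equal times are taken in the order of \eqref{eq:SL}. These rules make sense for all $\lambda\in\mathcal U$, and all estimates below are uniform in $\lambda$.

Let $\cS=\{u\neq0:\ 0\le\arg u\le7\pi/16\}$. For $s>0$ put
\[
 \cS(s)=\{u\in\cS:\ s/2\le|u|\le s\},\qquad \cS(-s)=-\cS(s),\qquad \cS(0)=\{0\}.
\]
We call $u\in\C^n$ \emph{admissible} for $s\in\R^n$ if $u_i-u_j\in\cS(s_i-s_j)$ for all $i,j$. A subfamily of an admissible family is admissible. The \emph{gaps} of $s$ are the differences of consecutive $s_i$, after ordering. Multiplying each gap by its own unit complex number in $\cS$ produces an admissible $u$. A function of a time difference or of gaps is called \emph{regular} if it extends continuously to $\cS$ in each gap, jointly, and is holomorphic in the interior.

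We measure massive lines with one of two weights:
\begin{equation}\label{eq:varpi}
 \varpi(s)=e^{-\varepsilon|s|}\ \ (0<\varepsilon\le m_1/4),\qquad\text{or, if $\mu>0$,}\quad \varpi(s)=(1+|s|)^2 .
\end{equation}
In both cases $|e^{-\lambda m|s|}|\le\varpi(s)$. Constants may depend on $\varpi$.

\begin{lemma}\label{lem:massive}
The functions $\Delta$ are regular, and
\[
 \varpi(s)\sup_{u\in\cS(s)}|\Delta(u,x)|\le Ce^{-c|(s,x)|^{1/3}}.
\]
In particular their (anti)periodizations, multiplied by $\varpi$, are bounded uniformly in $L\ge1$.
\end{lemma}

\begin{proof}
We have $\tilde\omega=p^2/(\sqrt{p^2+\lambda^2m^2}+\lambda m)$. For real $p$, the argument of the denominator lies between $0$ and $\arg\lambda$. Hence $|\arg(u\tilde\omega)|\le15\pi/32$ for $u\in\cS$, and
\begin{equation}\label{eq:diss}
 \Re(u\tilde\omega(p))\ge c|u|\min(|p|^2,|p|).
\end{equation}
This gives regularity.

Let $\mu=0$. The integrand of \eqref{eq:Delta} is holomorphic in a strip around $\R^3$, in which $\nabla\tilde\omega$ is bounded. The shift $p\mapsto p+i\delta x/|x|$ gives $|\Delta(u,x)|\le Ce^{C\delta|u|-\delta|x|}$ for all small $\delta$. Choose $C\delta\le\varepsilon/2$.

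Let $\mu>0$. The integrand is holomorphic in a cone $|\Im p|\le c_1|\Re p|$, and \eqref{eq:diss} persists there if $c_1$ is small. After the deformation $p\mapsto p+ic_1|p|x/|x|$ it is bounded by
\[
 C\exp\big(-c\,[\,|p|^2+|p|^{-2}+|u|\min(|p|^2,|p|)+|p||x|\,]\big).
\]
Thus $|\Delta(u,x)|\le Ce^{-c|u|^{1/2}-c|x|^{2/3}}$, which suffices for both weights.
\end{proof}

We turn to the neutrinos. Collect the Grassmann fields $\nu_\ell,\bar\nu_\ell$ in one field $\eta$ with twelve components. A symbol for $\langle\nu\bar\nu\rangle$ determines an antisymmetric covariance $C$ of $\eta$ on $\R^4$. Let $C^L$ be its antiperiodization in space, with $C^\infty=C$. A \emph{leg} $l$ is an expression $\partial^\beta\eta_a(s,x)$ of order $|\beta|\in\{0,2\}$. Its dimension is $\dim l=\frac32+|\beta|$. The contraction of two legs is denoted by $C_{ll'}$.

We say that $C$ is \emph{controlled at scale $\rho$}, with constants $\alpha$ and $\kappa$, if the $C_{ll'}$ are regular and
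\begin{gather}
 \int_{\R^4}e^{(\rho|(s,x)|)^{1/4}}\sup_{u\in\cS(s)}|C_{ll'}(u,x)|\,\d s\,\d x\le\alpha\,\rho^{\dim l+\dim l'-4},\label{eq:C1}\\
 \big|\Pf\,(q_{ll'}C^L_{ll'})\big|\le\prod_l\kappa\,\rho^{\dim l}.\label{eq:C2}
\end{gather}
The second bound is required for all $1\le L\le\infty$, all finite families of legs at admissible complex times, and all real positive semidefinite matrices $q$ with unit diagonal.

Compactly supported cutoffs would destroy regularity. Instead we use
\[
 \vartheta(y)=Z^{-1}\int_y^{\infty}e^{-r^{1/4}-r^{-1/4}}\frac{\d r}r,\qquad y\in\C\setminus(-\infty,0],
\]
where the integral is along the ray through $y$, and $Z$ is chosen so that $\vartheta(0+)=1$. This function is holomorphic, and
\begin{equation}\label{eq:theta}
 |\vartheta(y)|\le Ce^{-c|y|^{1/4}},\qquad|1-\vartheta(y)|\le Ce^{-c|y|^{-1/4}} .
\end{equation}
For $\gamma\ge16$ and $h\in\Z$ put $\rho_h=\gamma^{-h}$ and $\vartheta_h(k)=\vartheta((k_0^2+p^2)/\rho_h^2)$. For $h\ge1$ let $D_h$ be a symbol of the form
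\begin{equation}\label{eq:D}
 D_h(k)=\bigoplus_{\ell=1}^3\big(-ia_{h,\ell}k_0-b_{h,\ell}\,\sigma\cdot p\big),\qquad|a_{h,\ell}-1|+|b_{h,\ell}-1|\le c_0 .
\end{equation}
Define, for $h\ge1$,
\begin{equation}\label{eq:slices}
\begin{gathered}
 G_h=\vartheta_hD_{h-1}^{-1},\qquad\tilde G_h=\vartheta_h\big(D_{h-1}+\vartheta_h(D_h-D_{h-1})\big)^{-1},\\
 C_h=\tilde G_h-G_{h+1},\qquad C_0=\chi_0(p/\lambda)^2(1-\vartheta_1)D_0^{-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:slices}
If $c_0$ is small, each $C_h$ with $h\ge1$ is controlled at scale $\rho_h$. The constants are independent of $h$, and $c_0$ and $\kappa$ are independent of $\gamma$. For legs of order zero, $C_0$ is controlled at scale $1$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of nonzero points $(e^{-i\theta}k_0,p)$ with $0\le\theta\le7\pi/16$ and $|\Im(k_0,p)|\le c_1|\Re(k_0,p)|$. If $c_1$ is small, then on $\mathcal K$ the Euclidean square of $k$ avoids $(-\infty,0]$ and has modulus comparable to $|k|^2$. Hence $|D_0^{-1}|\le C/|k|$ there. For small $c_0$, the same holds for all inverses in \eqref{eq:slices}. Write $\rho=\rho_h$. By \eqref{eq:theta},
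\begin{equation}\label{eq:maj}
 |C_h(k)|+|\tilde G_h(k)|+|G_h(k)|\le C|k|^{-1}e^{-c(|k|/\rho)^{1/2}}\quad\text{on }\mathcal K,
\end{equation}
with constants independent of $\gamma$. Since $\tilde G_h=\vartheta_h(D_h-(1-\vartheta_h)(D_h-D_{h-1}))^{-1}$, we also have $|C_h|\le C|k|^{-1}(|1-\vartheta_h|+|1-\vartheta_{h+1}|)$. Therefore
\begin{equation}\label{eq:flat}
 |C_h(k)|\le C_\gamma\rho^{-1}\exp\big(-c_\gamma(|k|/\rho)^{1/2}-c_\gamma(|k|/\rho)^{-1/2}\big)\quad\text{on }\mathcal K .
\end{equation}

For $s>0$, deform the $k_0$ integral to the contour $\Gamma=(-\infty,0]\cup e^{-7\pi i/16}[0,\infty)$. On $\Gamma$ we have $\Re(ik_0u)\ge0$ for all $u\in\cS$. This proves regularity, and puts $C_h^L$ in the form required by Lemma~\ref{lem:pf}, with $E=ik_0$. Indeed, take the right side of \eqref{eq:maj} as the density of the measure on $\Gamma\times\{p\}$. The two vectors belonging to a leg of order $|\beta|$ then have squared norms at most
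\[
 CL^{-3}\sum_p\int_\Gamma|\d k_0|\,|k|^{2|\beta|-1}e^{-c(|k|/\rho)^{1/2}}
 \le C\rho^{2|\beta|}L^{-3}\sum_p\Big(\frac\rho{|p|}\Big)^{1/2}e^{-c'(|p|/\rho)^{1/2}} .
\]
The last summand decreases with $|p|$. Each $p\in\frac{2\pi}L(\Z+\frac12)^3$ is the outer corner of its own cube of side $\pi/L$, so the normalized sum is at most a constant times the integral. The result is at most $C\rho^{3+2|\beta|}$, and \eqref{eq:C2} follows.

For $u=e^{i\theta}s'\in\cS(s)$, deform $\Gamma$ to $e^{-i\theta}\R$. This gives a Fourier integral over $\R^4$ at the point $(s',x)$. Deform it by $k\mapsto k+ic_1|k|n$, where $n$ is the unit vector along $(-s',x)$. Using \eqref{eq:flat} and $rX+r^{-1/2}\ge X^{1/3}$ for $r,X>0$, we obtain
\begin{equation}\label{eq:point}
 \sup_{u\in\cS(s)}|\partial^\beta C_h(u,x)|\le C_\gamma\rho^{3+|\beta|}e^{-c_\gamma(\rho|(s,x)|)^{1/3}},\qquad|\beta|\le4 .
\end{equation}
This implies \eqref{eq:C1}.

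It remains to treat $C_0$. We have $(1-\vartheta_1)D_0^{-1}=\sum_{j\le0}(\vartheta_j-\vartheta_{j+1})D_0^{-1}$. The $j$-th term satisfies \eqref{eq:point} with $\rho=\rho_j\ge1$, so its contribution to \eqref{eq:C1} at scale $1$ is at most $C\rho_j^{-1}$. This is summable, and the factor $\chi_0^2$ is a Gaussian convolution in space. Thus \eqref{eq:C1} holds. For \eqref{eq:C2}, write $C_0=\chi_0^2D_0^{-1}-\chi_0^2G_1$. The first term has the form required by Lemma~\ref{lem:pf}, with $E=|p|$. The second has it as above. Their difference has it on the disjoint union of the two measure spaces.
\end{proof}

\section{Integration of one scale}\label{S:step}

Effective interactions will be sums of terms in which no time variable has been integrated out. A \emph{term} $v$ consists of the following data.
\begin{itemize}
\item Finitely many time variables $s=(s_1,\dots,s_n)$.
\item A list of \emph{massive lines}. Each joins two of these times, $s_i$ and $s_j$, and carries one of the four masses $m$. We put $M_v(s)=\prod e^{-\lambda m|s_i-s_j|}$ and $\varpi_v(s)=\prod\varpi(s_i-s_j)$.
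\item A list of $r$ legs, each with a given order and attached to one of the times. We write $\dim v$ for the sum of their dimensions.
\item A kernel $K_v(s;\d x_1\cdots\d x_r)$. This is a measure in the positions of the legs, with values in tensors carrying their component and derivative indices. For each ordering of the times, it is a regular function of the gaps.
\end{itemize}
The value of $v$ is the polynomial $\int\d s\,M_v(s)\int K_v(s;\d x)\prod_l\partial^{\beta_l}\eta_{a_l}$, where $\eta$ is antiperiodic on $\R^3$. We write $|K_v|$ for the total variation, summed over the indices.

There are two kinds of terms. A \emph{vertex} has an even number $r\ge2$ of legs, and its kernel is invariant under translations and under $\mathcal G$. In its value, one position is integrated over $\T_L$ and the others over $\R^3$. With $d$ the diameter of the set of real space-time points of the legs, we set
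\[
 |v|_\rho=\int'\d s\;\varpi_v(s)\sup_{u}\int' e^{(\rho d)^{1/4}}|K_v|(u;\d x).
\]
The supremum is over all $u$ admissible for $s$. The primes mean that the time and position of one leg are held fixed; it does not matter which. An \emph{observable} is a term in which some of the times are external and are not integrated. For given external times we set
\[
 |v|=\int\d s_{\rm int}\;\varpi_v(s)\sup_u\int|K_v|(u;\d x).
\]
For countable sums $V$ of vertices and $O$ of observables, define
\[
 \|V\|_{\rho,R}=\rho^{-4}\sum_vR^{r(v)}\rho^{\dim v}|v|_\rho,\qquad\|O\|_{\rho,R}=\sum_vR^{r(v)}\rho^{\dim v}|v| .
\]
It is essential that the supremum over complex times is inside the time integral. The complex times may then be chosen later, separately for each term and each $s$.

Let $\cE^T_C$ be the truncated Gaussian expectation, over a field $\eta'$ of covariance $C^L$, of polynomials evaluated at $\eta+\eta'$. Put
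\begin{equation}\label{eq:step}
 V'=-\sum_{n\ge1}\frac{(-1)^n}{n!}\cE^T_C(V;\dots;V),\qquad O'=\sum_{n\ge0}\frac{(-1)^n}{n!}\cE^T_C(O;V;\dots;V),
\end{equation}
where $V$ occurs $n$ times. Constants are dropped from $V'$.

We use the fermionic tree formula \cite{BK,Le,AR}; see also \cite{GMR}. It states that the truncated expectation of $n$ even monomials in $\eta'$ equals
\begin{equation}\label{eq:tree}
 \sum_{\mathfrak t}\pm\prod_{\{l,l'\}\in\mathfrak t}C^L_{ll'}\int\d P_{\mathfrak t}(q)\,\Pf\big(q_{i(l)i(l')}C^L_{ll'}\big)_{l,l'\notin\mathfrak t}.
\end{equation}
Here $\mathfrak t$ runs over the sets of $n-1$ disjoint pairs of legs that join the monomials into a tree, and $i(l)$ is the monomial containing $l$. The probability measure $P_{\mathfrak t}$ depends only on the tree. It is carried by real positive semidefinite $n\times n$ matrices with unit diagonal.

\begin{lemma}\label{lem:step}
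Let $C$ be $\mathcal G$-invariant and controlled at scale $\rho$. Let $R'=R+\kappa+2$ and $\alpha\|V\|_{\rho,R'}\le\frac12$. Then $V'$ is a sum of vertices, $O'$ is a sum of observables, and
\[
 \|V'\|_{\rho,R}\le2\|V\|_{\rho,R'},\qquad\|O'\|_{\rho,R}\le2\|O\|_{\rho,R'} .
\]
\end{lemma}

\begin{proof}
Take $n$ terms, choose the legs that remain external, and apply \eqref{eq:tree} to the others. In each tree line replace $C^L$ by $C$, and extend the corresponding spatial integral from $\T_L$ to $\R^3$. This does not change the value. Integrate over the positions of the contracted legs, but keep all times and all massive lines. We obtain a term. Its kernel is regular, since each gap of a constituent is a sum of gaps of the whole. If all constituents are vertices, it is $\mathcal G$-invariant, since the choices refer only to the labels of the legs and not to their indices.

Admissible times for the new term are admissible for each constituent, each tree line and the Pfaffian. The weights $\varpi_v$ multiply. The new diameter is at most the sum of the old diameters and the lengths of the tree lines, and $d\mapsto d^{1/4}$ is subadditive. We may therefore bound the Pfaffian by \eqref{eq:C2} and integrate along the tree with \eqref{eq:C1}. The root is the observable, if there is one. Each leg supplies its factor $\rho^{\dim l}$, and each tree line a factor $\alpha\rho^{-4}$.

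For $n\ge2$ there are $(n-2)!/\prod(d_i-1)!$ trees with degrees $d_i$. Their lines can be attached to the $r_i$ legs of the $i$-th term in $r_i!/(r_i-d_i)!$ ways. Every other leg contributes $R$ if it is external and $\kappa$ if not. Since
\[
 \sum_{d\ge1}d\binom rd(R+\kappa)^{r-d}\le(R+\kappa+2)^r,
\]
the norm of a truncated expectation with $n\ge2$ arguments is at most $(n-2)!\,\alpha^{n-1}$ times the product of their norms with parameter $R'$. For one argument the factor is $1$. Summing \eqref{eq:step} gives the claim.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $R\ge1$. If $\gamma$ is large enough, every sum of vertices $V'$ has the same value as $\cL+V$, where $V$ is a sum of vertices,
\[
 \cL=\sum_\ell\int\bar\nu_\ell\,(a_\ell\partial_s+ib_\ell\,\sigma\cdot\nabla)\,\nu_\ell ,
\]
and
\[
 |a_\ell|+|b_\ell|\le C\|V'\|_{\rho,1},\qquad\|V\|_{\rho/\gamma,R}\le\tfrac14\|V'\|_{\rho,1}.
\]
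Moreover $\|O\|_{\rho/\gamma,R}\le\frac14\|O\|_{\rho,1}$ if every term of $O$ has a leg.
\end{lemma}

\begin{proof}
The last claim holds once $R\gamma^{-3/2}\le\frac14$. A vertex with at least four legs, or with a leg of order two, has dimension at least $5$. We put it in $V$ unchanged. Its contribution to the norm is multiplied by at most $R^r\gamma^{4-\dim v}\le R^4/\gamma$.

Now let $v$ have two legs of order zero, at $(s_1,x)$ and $(s_2,x+y)$. Insert
\begin{align*}
 \eta(s_2,x+y)={}&\big(1+(s_2-s_1)\partial_s+y\cdot\nabla\big)\eta(s_1,x)\\
 &+\int_0^1(1-\theta)(y\cdot\nabla)^2\eta(s_2,x+\theta y)\,\d\theta\\
 &+\int_{s_1}^{s_2}\big((s_2-s)\partial_s^2+y\cdot\nabla\partial_s\big)\eta(s,x)\,\d s .
\end{align*}
The last two lines give vertices of dimension $5$, which we put in $V$. They keep all times and massive lines of $v$. In the last line, $s$ is an additional time variable. For each ordering, the new factors are polynomials in the gaps, so the kernels are regular. They are also $\mathcal G$-invariant. For admissible times we have $|u_2-u|\le|s_2-s|\le d$, and the diameter does not increase. Since $\gamma\ge16$,
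\[
 d^2e^{(\rho d/\gamma)^{1/4}}\le C\rho^{-2}e^{(\rho d)^{1/4}} .
\]
Hence these vertices contribute at most $CR^2\gamma^{-1}\rho^{-1}|v|_\rho$ to $\|V\|_{\rho/\gamma,R}$. The contribution of $v$ to $\|V'\|_{\rho,1}$ is $\rho^{-1}|v|_\rho$. This proves the bound on $V$ for large $\gamma$.

In the first line, carry out all integrations at real times. The result is a $\mathcal G$-invariant local quadratic form of order at most one. Since $|M_v|\le\varpi_v$, its first order coefficients are bounded by $C\rho^{-1}|v|_\rho$. By symmetry (a), it only pairs $\bar\nu_\ell$ with $\nu_\ell$. The spinor and vector representations of the group in (b) are irreducible. After integration by parts, the form is therefore a combination of
\[
 \int\bar\nu_\ell\nu_\ell,\qquad\int\bar\nu_\ell\,\partial_s\nu_\ell,\qquad\int\bar\nu_\ell\,\sigma\cdot\nabla\nu_\ell .
\]
The first of these changes sign under (c), so it is absent.
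\end{proof}

\section{Convergence of the expansion}\label{S:conv}

Fix $R=\kappa+3$, with $\kappa$ the constant of Lemma~\ref{lem:slices} for $h\ge1$. Then fix $\gamma$ by Lemma~\ref{lem:loc}. Consider $A_1,\dots,A_n\in\mathcal B$ at external times with successive differences $t_1,\dots,t_{n-1}$. We may assume that the number of lepton fields is even, as \eqref{eq:SL} vanishes otherwise. The following construction is made for $1\le L\le\infty$, $\lambda\in\mathcal U$ and small complex $g$.

We first contract all massive fields. Each interaction point has one charged lepton leg and one boson leg. A connected graph of massive lines is therefore a cycle, or a chain joining two external fields. Each interaction point keeps its neutrino leg and its time variable. The cycles form an effective interaction $V_0$. The chains, together with the external neutrino fields, form an observable $O_0$.

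In each cycle or chain, keep one line periodized, chosen by the labels of its endpoints, and unfold the others to $\R^3$ as in Lemma~\ref{lem:step}. The factors $e^{-\lambda m|s|}$ make up $M_v$, and the functions $\Delta$ go into $K_v$. By Lemma~\ref{lem:massive}, the periodized line is bounded and the others are integrable with the weights. There are at most $(j-1)!$ cycles and $j!$ chains through $j$ labelled points, against the factor $1/j!$ of the exponential series. For every $R_0$, and $|g|$ small depending on $R_0$, we get
\begin{equation}\label{eq:init}
 \|V_0\|_{1,R_0}\le\sum_{j\ge2}(CR_0|g|)^j,\qquad\|O_0\|_{1,R_0}\le C' .
\end{equation}

The neutrino covariance is $C_0+\chi_0^2G_1$. Apply \eqref{eq:step} with $C_0$. Then convolve each remaining leg with the Gaussian whose Fourier transform is $\chi_0(p/\lambda)$, so that the remaining covariance is $G_1$. Call the results $V_0'$ and $O_0'$. The convolution costs a constant per leg. By \eqref{eq:init} with $R_0$ large and Lemma~\ref{lem:step},
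\begin{equation}\label{eq:init2}
 \|V_0'\|_{1,1}\le C|g|^2,\qquad\|O_0'\|_{1,1}\le C' .
\end{equation}

For $h\ge1$ we proceed by induction.
\begin{enumerate}
\item Split $V'_{h-1}=\cL_h+V_h$ by Lemma~\ref{lem:loc}. Identifying $\cL_h$ with its symbol, put $D_h=D_{h-1}+\cL_h$.
\item Split $O'_{h-1}=o_{h-1}+O_h$, where $o_{h-1}$ consists of the terms without legs.
\item Define $C_h$ by \eqref{eq:slices}. It is $\mathcal G$-invariant. Apply \eqref{eq:step} to $V_h$ and $O_h$ with $C_h$, obtaining $V_h'$ and $O_h'$.
\end{enumerate}
The terms produced do not depend on $\varpi$, which enters only the estimates.

\begin{proposition}\label{prop:conv}
For each weight in \eqref{eq:varpi} there is $g_\varpi>0$, independent of $A_1,\dots,A_n$, such that the construction is well defined for $|g|<2g_\varpi$. Its terms are holomorphic in $(g,\lambda)$, and
\begin{equation}\label{eq:main}
 \sum_{v\in o_h}\int\d s_{\rm int}\;\varpi_v(s)\sup_u|K_v(u)|\le C2^{-h}.
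\end{equation}
The constant is independent of $h,L,g,\lambda$ and $t$. For $\lambda=1$ it is also independent of the centres $y$ of the test functions.
\end{proposition}

\begin{proof}
As long as \eqref{eq:D} and $\alpha\|V_h\|_{\rho_h,R}\le\frac12$ hold, Lemmata~\ref{lem:slices}, \ref{lem:step} and \ref{lem:loc} give
\[
 \|V_h'\|_{\rho_h,1}\le2\|V_h\|_{\rho_h,R}\le\tfrac12\|V'_{h-1}\|_{\rho_{h-1},1},
\]
and the same inequalities for the observables. By \eqref{eq:init2}, the coefficients of $\cL_h$ are then $\mathcal O(2^{-h}|g|^2)$. For small $g$ both conditions therefore persist for all $h$, and \eqref{eq:main} follows. Holomorphy is preserved at each step by uniform convergence.
\end{proof}

Let $S^\lambda_L(t)$ be the sum of the values of the $o_h$. It is bounded, and holomorphic in $(g,\lambda)$. Until the end of Section~\ref{S:limit} we use $\varpi(s)=e^{-m_1|s|/4}$.

In the next statement, \eqref{eq:SL} is formed with the analytic eigenvalue and eigenvector of Lemma~\ref{lem:box}. We show afterwards that these belong to the ground state.

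\begin{proposition}\label{prop:ident}
For $1\le L<\infty$, real $\lambda\in\mathcal U$ and real $g$ with $|g|<2g_\varpi$, we have $S^\lambda_L(t)=S_{\lambda L}(\lambda t)$.
\end{proposition}

\begin{proof}
Both sides are analytic in $g$, so it suffices to compare Taylor series. Let $\langle O\rangle_{G,V}$ be the second series in \eqref{eq:step}, with covariance $G$ and at $\eta=0$, regarded as a formal power series in $g$. Since $|p|\ge\pi/L$, all covariances used here are bounded and integrable on $\R\times\T_L$. Each coefficient is thus a finite sum of absolutely convergent Feynman integrals. We have
\[
 \langle O\rangle_{C+G,V}=\langle O'\rangle_{G,V'},\qquad\langle O\rangle_{G,\cL+V}=\langle O\rangle_{(1+G\cL)^{-1}G,V}.
\]
The first identity sorts the lines of a graph into those of $C$ and those of $G$. The second sums the insertions of $\cL$ on each line. Note that $(1+G_h\cL_h)^{-1}G_h=\tilde G_h=C_h+G_{h+1}$. By Lemma~\ref{lem:box}, the Taylor series of $S_{\lambda L}(\lambda t)$ is therefore
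\[
 o_0+\dots+o_{h-1}+\langle O_h\rangle_{\tilde G_h,V_h}\qquad\text{for every }h\ge1.
\]
Every graph in the last term has at least one line $\tilde G_h$, since every term of $O_h$ has a leg. By \eqref{eq:maj} and $|p|\ge\pi/L$, this covariance and its derivatives are $\mathcal O(\rho_h^N)$ in $L^1\cap L^\infty(\R\times\T_L)$, for every $N$. At a fixed order in $g$, the kernels contribute at most a fixed power of $\rho_h^{-1}$. So each Taylor coefficient of the last term tends to zero as $h\to\infty$.
\end{proof}

\section{The infinite volume limit}\label{S:limit}

\begin{lemma}\label{lem:limit}
Let $|g|\le g_\varpi$.
\begin{itemize}
\item[(i)] $S_L^\lambda(t)\to S_\infty^\lambda(t)$ as $L\to\infty$.
\item[(ii)] $S^1_\infty$ is continuous in $t$ and in the centres $y$.
\item[(iii)] For $L\le\infty$, if one $t_j$ tends to infinity, $S^1_L$ tends to the product of the functions of $A_1,\dots,A_j$ and of $A_{j+1},\dots,A_n$.
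\item[(iv)] Divide the fields into groups with an even number of lepton fields each, and translate the groups infinitely far apart in space. Then $S_\infty^1$ tends to the product of the functions of the groups, times the sign of the permutation of lepton fields.
\end{itemize}
\end{lemma}

\begin{proof}
Each assertion is about a limit. By \eqref{eq:main} it suffices to prove it for the partial sums $o_0+\dots+o_h$. These are uniformly bounded and holomorphic in $|g|<2g_\varpi$. By Vitali's theorem it suffices to consider each of their Taylor coefficients, which involves finitely many terms.

The volume enters the construction only through periodized lines. These are uniformly bounded and converge pointwise. By dominated convergence and induction on $h$, the coefficients of the kernels converge in $L^1$ at real times, and those of $D_h$ converge. This gives (i).

A coefficient of a partial sum is a finite sum of graphs, in which every connected component contains an external field. The vertices have integrable kernels. The lines are massive propagators, or coefficients of the $C_j$ and their derivatives. They are integrable, bounded, continuous away from $s=0$, and tend to zero at infinity. Choose a spanning forest with exactly one external field in each tree, and use the differences along it as integration variables. The forest and the test functions give an integrable majorant which does not depend on $t$ or $y$. Dominated convergence gives (ii).

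If a graph connects two groups of external fields, some line outside the forest joins trees rooted in different groups. This line tends to zero as the groups separate, and so does the graph. The graphs that do not connect different groups sum to the product of the partial sums of the groups. This gives (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}, except for $\spec(H)=[0,\infty)$]
Let $|g|\le g_\varpi$, and let $E_L,\Omega_L$ be as in Lemma~\ref{lem:box}. By Proposition~\ref{prop:ident} and Lemma~\ref{lem:limit}(iii),
\[
 (\Psi,e^{-t(H_L-E_L)}\Psi)\longrightarrow|(\Omega_L,\Psi)|^2\qquad(t\to\infty)
\]
for the total set of vectors $\Psi=A_1\cdots A_n\Omega_L$. Thus $H_L-E_L$ has no eigenvector orthogonal to $\Omega_L$ with eigenvalue at most $0$. So $\Omega_L$ is the unique ground state, and Lemma~\ref{lem:limit}(i) completes the proof of (i). We also obtain
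\begin{equation}\label{eq:scale}
 S^\lambda_\infty(t)=S(\lambda t)\qquad\text{for real }\lambda\in\mathcal U .
\end{equation}

Part (ii) is the usual reconstruction \cite{OS}. On the vector space spanned by the formal words \eqref{eq:word}, the limit of the finite volume scalar products is a positive semidefinite form. Let $\mathcal H$ be the completion of the quotient by its null space. Prefixing a word by $A\in\mathcal B$ is well defined on the quotient, by the Schwarz inequality and $A^*\in\mathcal B$. Prefixing it by a time step defines a symmetric contraction semigroup, since it does so in finite volume. In the same way, translating all centres defines a unitary group commuting with this semigroup. Both fix $\Omega$, and both are continuous by Lemma~\ref{lem:limit}(ii). We define $e^{-tH}$ to be the semigroup. The vectors \eqref{eq:word} are bounded and continuous in $t$, because $S$ is.

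Finally, Lemma~\ref{lem:limit}(iii) shows that $e^{-tH}$ converges weakly to the projection onto $\Omega$. Hence $\operatorname{Ker}H=\C\Omega$.
\end{proof}

\section{Proof of Theorems~\ref{thm:ac} and \ref{thm:all}}\label{S:proof}

Let $L=\infty$. Let $\Phi,\Phi'$ be two of the vectors spanning $\gD$, and put $F(z)=(\Phi,(H-z)^{-1}\Phi')$. For $z<0$,
\[
 F(z)=\int\exp\Big(zt_*-\sum_{i\ne*}a_it_i\Big)S(t)\,\d t .
\]
Here $S$ contains the fields of both vectors, and $t_*$ is the time separating the two groups. If $N$ is the number of variables $t_i$, then \eqref{eq:scale} gives
\begin{equation}\label{eq:F}
 F(z)=\lambda^N\int\exp\Big(\lambda zt_*-\lambda\sum_{i\ne*}a_it_i\Big)S^\lambda_\infty(t)\,\d t
\end{equation}
for real $\lambda\in\mathcal U$. The right side is holomorphic in $\lambda$, so \eqref{eq:F} holds on $\mathcal U$. From now on $\lambda=e^{i\pi/8}$. By analyticity in $z$, \eqref{eq:F} holds in the half-plane $\Re(\lambda z)<0$. For each $E>0$, this half-plane contains $E+iy$ for all large $y$.

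Insert the expansion of $S^\lambda_\infty$ in \eqref{eq:F}. For each term $v$, split the integral according to the ordering of all its times, external and internal. Use the gaps $\tau_j\in(0,\infty)$ as variables. Let $n_j$ be the number of massive lines crossing the $j$-th gap, and let $\cM_j$ be the sum of their masses. Then
\[
 \cM_j\in\cT\cup\{0\},\qquad n_j\le\cM_j/m_1 .
\]
Call a gap \emph{central} if it lies in the interval of length $t_*$. Put $b_j=-z$ for a central gap. Put $b_j=a_i$ if the gap lies in the interval of length $t_i$, $i\ne*$, and $b_j=0$ if it lies outside the range of the external times. Then $\lambda^{-N}F(z)$ is the sum over terms and orderings of
\begin{equation}\label{eq:rot}
 \int\prod_j\zeta_j\,\d\tau_j\;K_v(\zeta_1\tau_1,\zeta_2\tau_2,\dots)\,X,\qquad X=\prod_je^{-\lambda\zeta_j\tau_j(\cM_j+b_j)},
\end{equation}
with all $\zeta_j=1$.

The rotated times are admissible for any unit numbers $\zeta_j\in\cS$. By \eqref{eq:main}, the sum of the integrals \eqref{eq:rot} therefore converges absolutely and uniformly whenever
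\begin{equation}\label{eq:X}
 |X|\le\varpi_v(s)\,\beta(t_*)\prod_{i\neq*}e^{-ca_it_i}
\end{equation}
for a fixed integrable function $\beta$.

Fix $E>0$. We keep $\zeta_j=1$ on the gaps that are not central. On the central gaps we choose
\begin{equation}\label{eq:zeta}
 \zeta_j=\begin{cases}1&\text{if }\cM_j>E,\\ e^{3\pi i/8}&\text{if }\cM_j=E,\\ e^{7\pi i/16}&\text{if }\cM_j<E.\end{cases}
\end{equation}
The arguments of $\lambda\zeta_j$ are then $\pi/8$, $\pi/2$ and $9\pi/16$. Put $c_*=\sin(\pi/16)$, and let $z=E+iy+w$ with $y\ge0$ and $w\in\C$. On a central gap,
\begin{equation}\label{eq:central}
 \Re\big(\lambda\zeta_j(\cM_j-z)\big)\ge c_*|\cM_j-E|+c_*y-|w| .
\end{equation}
On every other gap,
\begin{equation}\label{eq:other}
 \Re\big(\lambda(\cM_j+b_j)\big)\ge\tfrac14m_1n_j+c_*b_j .
\end{equation}

We claim that for $z=E+iy$ with $y$ large, the choice \eqref{eq:zeta} gives the same integrals as $\zeta_j=1$. Only central gaps with $\cM_j\le E$ are rotated. For these, $n_j\le E/m_1$, and every unit $\zeta\in\cS$ satisfies
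\[
 \Re\big(\lambda\zeta(\cM_j-z)\big)\ge c_*y-E\ge\tfrac14m_1n_j+1 .
\]
On the other central gaps, $\Re(\lambda(\cM_j-z))\ge\frac12(\cM_j-E)+c_*y\ge\frac14m_1n_j+1$ for large $y$. Thus \eqref{eq:X} holds with $\beta(t)=e^{-t}$, uniformly in all intermediate directions.

Now suppose that a function is holomorphic in a sector, continuous on its closure away from $0$, and that its maximum $m(\tau)$ on the arc of radius $\tau$ is integrable. Then $\tau m(\tau)$ has lower limit $0$ at $0$ and at $\infty$. By Cauchy's theorem, the integrals along the two edges are equal. Applying this to one gap after another, with Fubini's theorem, proves the claim.

It remains to verify \eqref{eq:X} for the choice \eqref{eq:zeta}, down to the real axis.

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Set
\[
 c_I=\inf\{|1-E/\cM|:\ E\in I,\ \cM\in\cT\}\in(0,1],\qquad\varepsilon=\tfrac12c_*c_Im_1 .
\]
Take $\varpi(s)=e^{-\varepsilon|s|}$ and $g_I=\min(g_1,g_\varpi)$. Then $\varpi_v(s)=\exp(-\varepsilon\sum_jn_j\tau_j)$.

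Let $E\in I\setminus\{0\}$, and let $d_E>0$ be its distance from $\cT\cup\{0\}$. We have $|\cM_j-E|\ge c_Im_1n_j$ and $|\cM_j-E|\ge d_E$. Hence
\[
 c_*|\cM_j-E|\ge\varepsilon n_j+\tfrac12c_*d_E .
\]
By \eqref{eq:central} and \eqref{eq:other}, the bound \eqref{eq:X} holds for all $y\ge0$ and $|w|<c_*d_E/4$, with $\beta(t)=e^{-c_*d_Et/4}$. Only $\beta$ depends on $d_E$, so $g_I$ does not deteriorate as $E\to0$.

The rotated series is thus holomorphic in a connected neighbourhood of the half-line $E+i[0,\infty)$. It equals $\lambda^{-N}F$ on the upper part of that half-line. This proves (ii).

By Stone's formula and polarization, the spectral measure of $H$ between two vectors of $\gD$ has a real analytic density near each point of $I\setminus\{0\}$. Since $\gD$ is dense, (i) follows. Integration by parts gives (iii).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:vacuum}]
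Decrease $g_1$ so that the preceding proof applies to $I=[0,m_1/2]$. Let $B_y=\nu^*(\varphi_y)$ for one neutrino component $\nu$, and let $\varrho$ be the spectral measure of $B_0\Omega$. Its density is real analytic on $(0,m_1/2)$. The density at $m_1/4$ is continuous in $g$, by uniform convergence of the rotated series, and it is positive for $g=0$. After decreasing $g_1$ again, it is positive for $|g|\le g_1$. By analyticity, the support of $\varrho$ contains $[0,m_1/2]$.

Let the points $y_1,\dots,y_n$ move infinitely far apart. By Lemma~\ref{lem:limit}(iv), the Laplace transform of the spectral measure of $B_{y_1}\cdots B_{y_n}\Omega$ converges to that of the $n$-fold convolution $\varrho^{*n}$. These measures therefore converge weakly, and $\spec(H)$ contains the support of $\varrho^{*n}$. This support contains $[0,nm_1/2]$, and $n$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
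Take $\varpi(s)=(1+|s|)^2$ and $g_2=\min(g_1,g_\varpi)$. Now $\varpi_v\ge1$. For any $E>0$ outside $\cT$, \eqref{eq:central} and \eqref{eq:other} give \eqref{eq:X} for $y\ge0$ and $|w|<c_*d_E/2$, with $\beta(t)=e^{-c_*d_Et/2}$. As before, we obtain analytic continuation, local decay and absolute continuity on $(0,\infty)\setminus\cT$. Since $\cT$ is countable, it only remains to exclude eigenvalues in $\cT$.

Let $E\in\cT$ and $z=E+iy$ with $y>0$. By \eqref{eq:central}, the rotated series is holomorphic near the open half-line, so it equals $\lambda^{-N}F(z)$. Let $d'>0$ be the distance from $E$ to the other points of $\cT\cup\{0\}$. Write $t_*=t'+t''$, where $t''$ is the total length of the central gaps with $\cM_j=E$. Each of these gaps is crossed by a massive line, so $\varpi_v(s)\ge(1+t'')^2$. By \eqref{eq:central}, the central gaps contribute to $|X|$ at most
\[
 e^{-c_*d't'}\le C\,\varpi_v(s)\,(1+t_*)^{-2}.
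\]
Thus \eqref{eq:X} holds uniformly in $y>0$, and $F(E+iy)$ stays bounded as $y\downarrow0$. The spectral projection of $\{E\}$ is the strong limit of $-iy(H-E-iy)^{-1}$. Its matrix elements on $\gD$ vanish, so it is zero. Together with Theorem~\ref{thm:vacuum}(iii), this completes the proof.
\end{proof}

\appendix

\section{}

The first lemma is a form, for complex times, of the bound on chronological determinants of Pedra and Salmhofer \cite{PS}.

\begin{lemma}\label{lem:pf}
Let $E$ be a function on a measure space $Y$ with $\Re(uE)\ge0$ for all $u\in\cS$. Let $F_i,F_i'\in L^2(Y;\C^d)$ for $1\le i\le2r$. Suppose that $u_i-u_{i+1}\in\cS\cup\{0\}$ for all $i$. Let $q$ be a real positive semidefinite matrix with unit diagonal, and let $\mathsf A$ be the antisymmetric matrix with
\[
 \mathsf A_{ij}=q_{ij}\,(F_i,e^{-(u_i-u_j)E}F_j')\qquad(i<j).
\]
Then $|\Pf\mathsf A|\le\prod_i(\|F_i\|+\|F_i'\|)$.
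\end{lemma}

\begin{proof}
Write $q_{ij}=(n_i,n_j)$ with unit vectors $n_i\in\R^{2r}$. On the fermionic Fock space over $L^2(Y;\C^d)\otimes\C^{2r}$, with vacuum $\Omega'$, put $B_i=a(F_i\otimes n_i)+a^*(F_i'\otimes n_i)$. Let $T_i$ be the second quantization of the contraction $e^{-(u_i-u_{i+1})E}$. By Wick's theorem,
\[
 \Pf\mathsf A=(\Omega',B_1T_1B_2\cdots T_{2r-1}B_{2r}\Omega').
\]
Finally $\|T_i\|\le1$ and $\|B_i\|\le\|F_i\|+\|F_i'\|$.
\end{proof}

\begin{lemma}\label{lem:box}
Fix $L<\infty$. The operator $H_L$ has an eigenvalue $E_L(g)$ and a normalized eigenvector $\Omega_L(g)$, real analytic in $g\in\R$, with $E_L(0)=0$ and $\Omega_L(0)=\Omega_0$. The functions \eqref{eq:SL} formed with them are real analytic in $g$. Their Taylor series at $0$ are the sums of the Euclidean Feynman graphs on $\R\times\T_L$ in which every component contains an external field. The vectors $A_1\cdots A_n\Omega_L(g)$ are total in $\gF_L$.
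\end{lemma}

\begin{proof}
The family $H_L$ is of type (A) with compact resolvent. The first claim is therefore \cite[Theorem~VII.3.9]{Ka}.

The interaction changes $N_W$ by one, and $\|e^{-sN_W}H_I\|\le C(1+s^{-1/2})$. Hence the Dyson series shows that $e^{-tH_L}$ is an entire function of $g$ with values in the bounded operators on $\mathcal D(e^{aN_W})$, for every $a\ge0$. If $tm_W>a$, distribute $e^{aN_W}$ over the free propagators of the series in proportion to their times. This shows that $e^{-tH_L}$ is also entire as a map from $\gF_L$ to $\mathcal D(e^{aN_W})$. Since $\Omega_L=e^{tE_L}e^{-tH_L}\Omega_L$, the eigenvector is analytic with values in each of these domains. The analyticity of \eqref{eq:SL} follows.

For small $g$ the eigenvalue $E_L(g)$ is simple and lowest. Uniformly for small complex $g$, the continuation of \eqref{eq:SL} is the limit as $T\to\infty$ of
\[
 \frac{(\Omega_0,e^{-TH_L}A_1e^{-t_1H_L}\cdots A_ne^{-TH_L}\Omega_0)}{(\Omega_0,e^{-(2T+t_1+\dots+t_{n-1})H_L}\Omega_0)} .
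\]
Expand by the Dyson series and Wick's theorem. The denominator cancels the components without external fields, which gives the stated Taylor series.

Every creation and annihilation operator is obtained from the $\phi(\varphi_y)$ by Fourier transformation in $y$ and linear combination. By the above, $\Omega_L$ is an entire vector for the boson fields. The closed span of the vectors $A_1\cdots A_n\Omega_L$ is therefore invariant under the fermionic operators and the Weyl operators. By irreducibility of the Fock representation it equals $\gF_L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abdesselam and V.~Rivasseau. Explicit fermionic tree expansions. \emph{Lett. Math. Phys.} 44 (1998), 77--88.

\bibitem{AC} J.~Aguilar and J.-M.~Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.} 22 (1971), 269--279.

\bibitem{AF} B.~Alvarez and J.~Faupin. Scattering theory for mathematical models of the weak interaction. arXiv:1809.02456.

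\bibitem{AGG} L.~Amour, B.~Gr\'ebert and J.-C.~Guillot. A mathematical model for the Fermi weak interactions. \emph{Cubo} 9 (2007), 37--57.

\bibitem{ABFG} W.~H.~Aschbacher, J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot. Spectral theory for a mathematical model of the weak interaction: The decay of the intermediate vector bosons $W^\pm$, II. \emph{Ann. Henri Poincar\'e} 12 (2011); arXiv:1105.2247.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich and I.~M.~Sigal. Spectral analysis for systems of atoms and molecules coupled to the quantized radiation field. \emph{Comm. Math. Phys.} 207 (1999), 249--290.

\bibitem{BC} E.~Balslev and J.-M.~Combes. Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions. \emph{Comm. Math. Phys.} 22 (1971), 280--294.

\bibitem{BFG1} J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot. Spectral theory near thresholds for weak interactions with massive particles. \emph{J. Spectr. Theory} 6 (2016), 505--555.

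\bibitem{BFG2} J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot. Local decay for weak interactions with massless particles. arXiv:1611.07814.

\bibitem{BG} J.-M.~Barbaroux and J.-C.~Guillot. Spectral theory for a mathematical model of the weak interaction: The decay of the intermediate vector bosons $W^\pm$, I. \emph{Adv. Math. Phys.} (2009), ID 978903.

\bibitem{BeGa} G.~Benfatto and G.~Gallavotti. Perturbation theory of the Fermi surface in a quantum liquid. A general quasiparticle formalism and one-dimensional systems. \emph{J. Stat. Phys.} 59 (1990), 541--664.

\bibitem{BK} D.~Brydges and T.~Kennedy. Mayer expansions and the Hamilton--Jacobi equation. \emph{J. Stat. Phys.} 48 (1987), 19--49.

\bibitem{GK} K.~Gaw\c{e}dzki and A.~Kupiainen. Gross--Neveu model through convergent perturbation expansions. \emph{Comm. Math. Phys.} 102 (1985), 1--30.

\bibitem{GMR} A.~Giuliani, V.~Mastropietro and S.~Rychkov. Gentle introduction to rigorous renormalization group: a worked fermionic example. \emph{J. High Energy Phys.} 01 (2021), 026; arXiv:2008.04361.

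\bibitem{Ka} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, Berlin, 1966.

\bibitem{Le} A.~Lesniewski. Effective action for the Yukawa$_2$ quantum field theory. \emph{Comm. Math. Phys.} 108 (1987), 437--467.

\bibitem{Ma1} V.~Mastropietro. Anomaly cancellation condition in an effective nonperturbative electroweak theory. \emph{Phys. Rev. D} 103 (2021), 013009.

\bibitem{Ma2} V.~Mastropietro. Anomaly cancellation in the lattice effective electroweak theory. \emph{J. Math. Phys.} 64 (2023), 032303.

\bibitem{OS} K.~Osterwalder and R.~Schrader. Axioms for Euclidean Green's functions. \emph{Comm. Math. Phys.} 31 (1973), 83--112.

\bibitem{PS} W.~de~Siqueira Pedra and M.~Salmhofer. Determinant bounds and the Matsubara UV problem of many-fermion systems. \emph{Comm. Math. Phys.} 282 (2008), 797--818.

\bibitem{SZ} T.~Spencer and F.~Zirilli. Scattering states and bound states in $\lambda P(\phi)_2$. \emph{Comm. Math. Phys.} 49 (1976), 1--16.

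\bibitem{We} S.~Weinberg. \emph{The Quantum Theory of Fields}, Vols. I and II. Cambridge University Press, Cambridge, 2005.

\end{thebibliography}

\end{document}
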